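\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmrk}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Coh}{\mathfrak{Coh}\,}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\D}{\mathrm{D}}
\newcommand{\thick}[1]{\langle #1\rangle}
\renewcommand\theenumi{\alph{enumi}}
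\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title[Local systems and the undecidability of generation]{Local systems and the undecidability of generation in derived categories of coherent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on every smooth projective variety of dimension at least five it is undecidable whether a coherent sheaf generates the bounded derived category.
In dimension at least four there is a single sheaf whose thick closure has an undecidable membership problem.
Thus, unlike Serre quotients, finitely generated Verdier quotients are not computable, even on projective space.
\end{abstract}

\maketitle

\section{Introduction}

This paper establishes a limit on computing with derived categories of coherent sheaves.
Let $X$ be a smooth projective variety over an infinite computable field $k$, for example $k=\mathbb{Q}$.
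For an object $E$ of the bounded derived category $\Db(X)$ we write $\thick{E}$ for its \textbf{thick closure}, i.e., for the objects obtained from $E$ by shifts, cones, and direct summands.
We say that $E$ \textbf{generates} if $\thick{E}=\Db(X)$.

Barakat and Lange-Hegermann proved that a Serre quotient of a computable Abelian category is computable as soon as membership in the Serre subcategory is decidable \cite[Theorem~1.1]{BLH}.
For the Serre subcategory of $\Coh\PP^n$ generated by a given sheaf this hypothesis always holds, since membership amounts to an inclusion of supports \cite[Chapter~VI]{Gab}.
One would like the same for the Verdier quotients $\Db(X)/\thick{E}$, or at least a test for whether such a quotient is zero.

We show that no such test exists.

\begin{theorem}\label{thm:generation}
Let $X$ be any smooth projective variety of dimension at least $5$.
There is no algorithm which decides whether a given coherent sheaf on $X$ generates $\Db(X)$.
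\end{theorem}

The variety is fixed and is not part of the input.
On $\PP^5$ the problem is already undecidable for direct sums of line bundles on linear subspaces together with the structure sheaf of one triangle of lines.

If we ask about membership, then we can fix the subcategory as well and lower the dimension.

\begin{theorem}\label{thm:membership}
Let $X$ be any smooth projective variety of dimension at least $4$.
There is a coherent sheaf $E$ on $X$ such that no algorithm decides whether a given coherent sheaf lies in $\thick{E}$.
\end{theorem}

An object lies in $\thick{E}$ if and only if its identity and its zero endomorphism agree in the quotient.
So one of the first requirements for a computable category \cite[Appendix~B]{BLH} already fails.

\begin{coro}
For $X$ and $E$ as in Theorem~\ref{thm:membership}, equality of morphisms in $\Db(X)/\thick{E}$ is undecidable.
\end{coro}

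Section~\ref{sec:planes} realizes a finitely presented group as a group of automorphisms of a skyscraper sheaf in a quotient of $\Db(\PP^n)$.
Each representation of the group gives a complex of quasi-coherent sheaves, supported on a union of planes, which detects these automorphisms.
This is enough for membership on $\PP^n$.
It is not enough for generation, because a generator has full support and these complexes are not orthogonal to the additional sheaves we need.
Section~\ref{sec:extension} is the core of the paper and extends them to complexes which are.
Section~\ref{sec:undecidable} reduces the word problem to both questions on $\PP^n$ and passes from there to an arbitrary $X$.
Appendix~\ref{sec:cells} collects the facts on unbounded derived categories which we use.

The closest earlier result we know is due to Neeman, Ranicki, and Schofield \cite{NRS}.
They realize every finitely presented algebra, up to Morita equivalence, as a universal localization of a finite dimensional algebra, and deduce that equality in such a localization can be undecidable.
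Their algebras can be made geometric by Orlov's embedding theorem \cite{Orl}, but the resulting variety is built from the presentation.
The point of our theorems is that the variety is prescribed.
Other known results concern cases where a classification is available: thick tensor ideals \cite{Tho}, the projective line \cite{KS}, and curves \cite{EL}.
Recently, generation times were shown to be unbounded on every smooth projective variety of dimension at least two \cite{Unb}.
This excludes a uniform bound on the number of cones, but not a decision procedure.

Several ingredients of the proof are borrowed.
Unions of linear spaces with prescribed fundamental group appear in \cite{Sim,KK}.
The cell attachment of Appendix~\ref{sec:cells} is a variant of a construction of Rickard \cite{Ric}.
Encoding a word by a central element follows Slofstra \cite{Slo}, and Lemma~\ref{lemm:ulrich} is a substitute of infinite rank for the Ulrich sheaves of \cite{ES}.

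We do not claim that the bounds on the dimension are optimal.
Our methods say nothing about surfaces and threefolds, or about generation on fourfolds.

\medskip
\textbf{Convention:}
Varieties are geometrically connected, and coherent sheaves are input as finitely presented graded modules.
We write $\D(X)$ for the unbounded derived category of quasi-coherent sheaves and put $\Hom^m(E,G):=\Hom(E,G[m])$.
The notation $E\perp G$ means that $\Hom^m(E,G)=0$ for all $m\in\Z$.

\section{Configurations of planes and local systems}\label{sec:planes}

Throughout this section $n\geq4$, and $K$ is a finite connected simplicial complex of dimension $1$ or $2$.
We choose a vertex $x$ and put $\pi:=\pi_1(K,x)$, where paths are composed from right to left.

Place the vertices of $K$ at distinct $k$-points of the rational normal curve in $\PP^n$, so that any $n+1$ of them are linearly independent.
For a simplex $\sigma$ let $P_\sigma\subset\PP^n$ be the span of its vertices and $\O_\sigma$ its structure sheaf.
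Set
\[
  Z:=\bigcup_{\sigma\in K}P_\sigma
  \qquad\text{and}\qquad
  E_K:=\bigoplus_{\dim\sigma\geq1}\O_\sigma(-1).
\]
If $\sigma\cup\tau$ has at most $n+1$ vertices, then $P_\sigma\cap P_\tau=P_{\sigma\cap\tau}$.
The only remaining case is that of two disjoint triangles for $n=4$.
Their planes meet in a single point, which lies on none of the lines $P_e$ spanned by an edge $e$.
We call it a \textbf{crossing point}.

\subsection{The monodromy of a skyscraper sheaf}

Let $\QQ_K:=\Db(\PP^n)/\thick{E_K}$.
If $\tau$ is a face of $\sigma$ of codimension one, then the restriction $\O_\sigma\to\O_\tau$ is surjective with kernel $\O_\sigma(-1)$.
Hence all restrictions to faces are invertible in $\QQ_K$.
An edge $e$ from $u$ to $v$ thus gives an isomorphism $\O_u\leftarrow\O_e\to\O_v$.
For every triangle $\sigma\supset e$ this isomorphism equals $\O_u\leftarrow\O_\sigma\to\O_v$.
So composing along closed edge paths defines a homomorphism
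\[
  \rho:\pi\to\Aut_{\QQ_K}(\O_x).
\]

\begin{defn}
Let $\gamma=(v_0,\ldots,v_m)$ be an edge path with $m\geq2$, $v_0=v_m=x$, and edges $e_i=\{v_{i-1},v_i\}$.
For $A\in\GL_r(k)$ the \textbf{loop sheaf} $F_{\gamma,A}$ is the kernel of the epimorphism
\[
  \bigoplus_{i=1}^m\O_{e_i}^r\longrightarrow\bigoplus_{i=1}^m\O_{v_i}^r
\]
whose $i$-th component sends $(s_1,\ldots,s_m)$ to $s_i(v_i)-s_{i+1}(v_i)$ for $i<m$, and to $As_m(x)-s_1(x)$ for $i=m$.
\end{defn}

For a cycle of length three and $A=1\in\GL_1(k)$ this is the structure sheaf of a triangle of lines.

\begin{lemm}\label{lemm:loop}
In $\QQ_K$ we have $F_{\gamma,A}[1]\cong\Cone\big(A\otimes\rho(\gamma)-1:\O_x^r\to\O_x^r\big)$.
\end{lemm}
\begin{proof}
The object $F_{\gamma,A}[1]$ is the cone of the defining epimorphism.
In $\QQ_K$ the block which maps $s_2,\ldots,s_m$ to the first $m-1$ components is triangular with invertible diagonal.
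Eliminating this block and identifying $\O_{e_1}$ with $\O_x$ leaves $A\otimes\rho(\gamma)-1$.
\end{proof}

\subsection{The residual complex of a local system}

For a scheme-theoretic point $z\in\PP^n$ let $\dim z$ be the dimension of its closure, and let $I_z$ be the injective quasi-coherent sheaf given by the injective hull of the residue field at $z$.
A sheaf with zero stalk at $z$ has no nonzero map to $I_z$.
The residual complex $\RR$ of $\PP^n$ is an injective resolution of $\omega_{\PP^n}[n]$ with
\[
  \RR^{-d}=\bigoplus_{\dim z=d}I_z,
\]
see \cite{Har}.
The component $I_z\to I_{z'}$ of its differential vanishes unless $z$ specializes to $z'$.

Let $N$ be a right $k\pi$-module, of any dimension.
It corresponds to a local system on $K$, i.e., to vector spaces $N_\sigma$ with $N_x=N$ and compatible isomorphisms $N_\tau\to N_\sigma$ for $\tau\subset\sigma$.
If $z\in Z$ is not a crossing point, put $N_z:=N_\sigma$ for the smallest $\sigma$ with $z\in P_\sigma$.
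If $z$ is a crossing point, put $N_z:=N$ and choose any isomorphism $N_z\to N_\sigma$ for each triangle with $z\in P_\sigma$.
In both cases we have identifications $N_z\cong N_\sigma$ for all $P_\sigma\ni z$, compatible with inclusions of faces.
They give an identification $N_z\cong N_{z'}$ whenever $z$ specializes to $z'$.

\begin{defn}
The \textbf{residual complex of $N$} is the complex $J_N$ with
\[
  J_N^{-d}:=\bigoplus_{z\in Z,\ \dim z=d}N_z\otimes_k I_z .
\]
Its differential is that of $\RR$ tensored with these identifications.
\end{defn}

The square of the differential vanishes because all specializations of a point $z$ lie in a single $P_\sigma$.
Note that $J_N$ is a complex of injectives in degrees $-2,-1,0$ and is supported on $Z$.
It is built from the local system, so the choice of the base vertex plays no role.

\begin{prop}\label{prop:detect}
We have $E_K\perp J_N$.
The graded space $\Hom^\bullet(\O_x,J_N)$ is $N$, placed in degree $0$, and $\rho(\gamma)$ acts on it as $\gamma$.
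Consequently, $F_{\gamma,A}\perp J_N$ if and only if $A\otimes\gamma-1$ acts bijectively on $N^r$.
\end{prop}
\begin{proof}
Only the summands with $z\in P_\sigma$ receive maps from $\O_\sigma(a)$.
So the complex of maps from $\O_\sigma(a)$ to $J_N$ is $N_\sigma$ tensored with the complex of maps to $\RR$.
Serre duality gives
\[
  \Hom^m(\O_\sigma(a),J_N)=N_\sigma\otimes H^{-m}(P_\sigma,\O(a))^* .
\]
This vanishes for $a=-1$ and $\dim\sigma\geq1$.
For $a=0$ it is $N_\sigma$ in degree $0$, and the restriction $\O_\sigma\to\O_\tau$ induces the given isomorphism $N_\tau\to N_\sigma$.
The functor $\Hom^\bullet(-,J_N)$ therefore factors through $\QQ_K$ and has the stated monodromy.
The last claim follows from Lemma~\ref{lemm:loop}.
\end{proof}

Taking $N=k\pi$ shows that the group algebra $k\pi$ embeds into the endomorphism ring of $\O_x$ in $\QQ_K$.

\section{Extending orthogonal complexes to projective space}\label{sec:extension}

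We now construct a sheaf $S$ which generates together with $\O_x$, but not together with any sheaf supported on $Z$ and orthogonal to some $J_N\neq0$.
In this section $n\geq5$, and the vertex $x$ is a \textbf{leaf}: it lies in exactly one edge and in no triangle.
So near $x$ the configuration $Z$ is a single line $\ell$.

\subsection{The sheaves on a flag}

Call a flag of linear subspaces $\{x\}=\Lambda_0\subset\Lambda_1\subset\cdots\subset\Lambda_n=\PP^n$, with $\dim\Lambda_i=i$, \textbf{transversal} if $\Lambda_{n-1}\cap\ell=\{x\}$ and
\[
  \dim(\Lambda_i\cap P_\sigma)\leq i+2-n\qquad\text{for all $i$ and all simplices }\sigma\not\ni x .
\]
A negative bound means that the intersection is empty.
Projecting from $x$ shows that a general flag is transversal.
Since $k$ is infinite, we can find one by testing flags defined over $k$.
Fix such a flag.
For $i\geq2$ the codimension of $Z\cap\Lambda_i$ in $\Lambda_i$ is
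\begin{equation}\label{eq:codim}
  \min(i,n-1)\ \text{ at }x,\qquad\text{and at least }n-2\ \text{ elsewhere}.
\end{equation}
In particular it is at least $2$.
Moreover, $Z\cap\Lambda_1=\{x\}$.

Define
\[
  S:=\O_{\Lambda_1}(-1)\oplus\bigoplus_{i=2}^n\O_{\Lambda_i}(4-2i).
\]

\begin{lemm}\label{lemm:flag}
The sheaf $\O_x\oplus S$ generates $\Db(\PP^n)$.
\end{lemm}
\begin{proof}
Consider the sequences $0\to\O_{\Lambda_i}(a-1)\to\O_{\Lambda_i}(a)\to\O_{\Lambda_{i-1}}(a)\to0$.
They show that a thick subcategory containing all line bundles on $\Lambda_{i-1}$ and one on $\Lambda_i$ contains all line bundles on $\Lambda_i$.
By induction $\thick{\O_x\oplus S}$ contains every $\O_{\PP^n}(a)$.
\end{proof}

\begin{theorem}\label{thm:extension}
Let $E$ be a coherent sheaf supported on $Z$.
If $E\perp J_N$ for some $N\neq0$, then $E\oplus S$ does not generate $\Db(\PP^n)$.
\end{theorem}

\subsection{The cells}

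Let $j:U\to\PP^n$ be the complement of $Z$ and let $\Gamma$ be the derived functor of local cohomology with support in $Z$ (cf.~Appendix~\ref{sec:cells}).
We shift the summands of $S$ and put
\begin{align*}
  S_1&:=\O_{\Lambda_1}(-1), & C_1&:=S_1,\\
  S_i&:=\O_{\Lambda_i}(4-2i)[i-2], & C_i&:=Rj_*j^*S_i\qquad(2\leq i\leq n),
\end{align*}
with the natural maps $c_i:S_i\to C_i$.
For $i\geq2$ we have $\Gamma C_i=0$.
The complex $\Gamma C_1$ is a single sheaf in degree $1$, supported at $x$.

\begin{lemm}\label{lemm:system}
The maps $c_i$ form a system of cells in the sense of Definition~\ref{defn:cells}.
That is, $\Hom^m(S_l,C_i)=0$ for $m\leq0$, except that $\Hom(S_i,C_i)$ is one-dimensional and spanned by $c_i$.
\end{lemm}
\begin{proof}
Let $m\leq0$.
For $i=1$ the only groups which are not $\Ext$ groups of negative degree are $\Hom(S_1,S_1)=k$ and $\Hom(\O_{\Lambda_2},\O_{\Lambda_1}(-1))=0$.

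Let $i\geq2$, so that $\Hom^m(S_l,C_i)=\Hom^m(j^*S_l,j^*S_i)$.
For $l>i$ this is an $\Ext$ group of negative degree.
For $l=i$ it is zero unless $m=0$, and then it is $H^0(\Lambda_i\setminus Z,\O)=k$ by \eqref{eq:codim}.

For $l<i$ the Koszul complex shows that $\mathcal{E}xt^q(\O_{\Lambda_l},\O_{\Lambda_i})$ is zero for $q<i-l$ and is $\O_{\Lambda_l}(i-l)$ for $q=i-l$.
If $l=1$, our group is an $\Ext$ group on $U$ of degree $m+i-2<i-1$, hence zero.
If $2\leq l<i$, it has degree $m+i-l$.
So it vanishes for $m<0$, and for $m=0$ it equals $H^0(\Lambda_l\setminus Z,\O(l-i))$, which vanishes by \eqref{eq:codim}.
\end{proof}

\subsection{Construction of the orthogonal complex}

We start from $\O_x$ and kill all maps from the $S_i$ by attaching cells, one degree at a time.
Only the cell $C_1$ is visible along $Z$, and only at $x$.
What accumulates at $x$ in one degree turns out to be injective.
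We can therefore spread it out over $Z$ as a sum of copies of $J:=J_N$ before passing to the next degree.

\begin{defn}\label{defn:adapted}
Let $t\geq0$.
A complex $G\in\D(\PP^n)$ is \textbf{$t$-adapted} if
\begin{enumerate}
\item $\Hom^m(S_i,G)=0$ for all $i$ and all $m<t$;
\item $\tau_{<t}\Gamma G\cong\bigoplus_{0\leq d<t}V_d\otimes J[-d]$ for some vector spaces $V_d$;
\item $\HH^t(\Gamma G)$ is supported at $x$, and $\HH^m(\Gamma G)=0$ for $m>t$.
\end{enumerate}
\end{defn}

The direct sum $B$ in (b) is a bounded complex of injectives in degrees $\leq t-1$.
Hence $\Hom(M,B)=0$ for every complex $M$ with cohomology in degrees $\geq t$.
In particular the truncation triangle splits:
\begin{equation}\label{eq:split}
  \Gamma G\cong B\oplus T[-t],\qquad T:=\HH^t(\Gamma G).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
The sheaf $G_0:=\O_x$ is $0$-adapted.
Given a $t$-adapted complex $G_t$, we construct a map $G_t\to G_{t+1}$ such that
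\begin{itemize}
\item $G_{t+1}$ is $(t+1)$-adapted;
\item $\Gamma G_{t+1}$ is a direct sum of shifts of $J$;
\item $\Hom(\O_x,G_t)\to\Hom(\O_x,G_{t+1})$ is injective.
\end{itemize}
This suffices.
Indeed, $E\perp G_{t+1}$ by the second property, because $E$ is compact and supported on $Z$.
So the homotopy colimit $G_\infty$ of the $G_t$ satisfies $E\oplus S\perp G_\infty$ and $\Hom(\O_x,G_\infty)\neq0$.
Thus $\O_x\notin\thick{E\oplus S}$.

\smallskip\noindent
\textbf{Step 1: The cell on the line.}
Let $G$ be $t$-adapted.
Since $c_1$ is the identity, we can attach cells of type $1$ in degree $t$ by Lemma~\ref{lemm:attach}.
Let $G\to G'$ be the result.
The complex $\Gamma C_1[-t]$ lives in degree $t+1$ and is supported at $x$.
So $\HH^m(\Gamma G)\to\HH^m(\Gamma G')$ is an isomorphism for $m\neq t$, and $\HH^t(\Gamma G')$ is supported at $x$.
Hence $G'$ is $t$-adapted.
The map is injective on $\Hom(\O_x,-)$ because $\Hom(\O_x,\Gamma C_1[-t])=0$.

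These properties pass to homotopy colimits.
Repeating the attachment infinitely often, we obtain a $t$-adapted complex on which $\Hom^t(S_1,-)$ vanishes.

\smallskip\noindent
\textbf{Step 2: The other cells.}
Let $G$ be $t$-adapted with $\Hom^t(S_1,G)=0$, and let $i\geq2$.
By Corollary~\ref{coro:injective} below, the sheaf $T$ in \eqref{eq:split} is a direct sum of copies of $I_x$.

Put $M:=\Gamma S_i[-t]$.
By \eqref{eq:codim} its cohomology lies in degrees $\geq t+n-i\geq t$ away from $x$, and in degrees $\geq t+1$ at $x$.
Therefore
\[
  \Hom(M,G)=\Hom(M,B)\oplus\Hom(\HH^t(M),T)=0 .
\]
The triangle $M\to S_i[-t]\to C_i[-t]$ now shows that every map $S_i[-t]\to G$ extends to $C_i[-t]$.
So we can attach cells of type $i$ in degree $t$.
As $\Gamma C_i=0$, this changes neither $\Gamma G$ nor $\Hom(\O_x,G)$, and the result is again $t$-adapted.

Starting from $G_t$, alternate Steps~1 and~2 so that every $i\geq2$ occurs infinitely often.
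Each class in each $\Hom^t(S_i,-)$ dies at a later stage.
The homotopy colimit $G$ is therefore $t$-adapted and satisfies
\begin{equation}\label{eq:done}
  \Hom^m(S_i,G)=0\qquad\text{for all $i$ and all }m\leq t .
\end{equation}

\smallskip\noindent
\textbf{Step 3: Spreading out over $Z$.}
By Corollary~\ref{coro:injective} we have $\Gamma G\cong B\oplus V\otimes I_x[-t]$ for some vector space $V$.
A nonzero vector in $N$ gives a split monomorphism $G\to N\otimes G$.
The complex
\[
  Y:=V\otimes N\otimes I_x[-t]
\]
is a direct summand of $\Gamma(N\otimes G)$.
It is also a subcomplex of $V\otimes J[-t]$, since $N\otimes I_x$ is a summand of the last term $J^0$.
Form the homotopy pushout
\[
  G_{t+1}:=\Cone\big(Y\to(N\otimes G)\oplus(V\otimes J[-t])\big).
\]
Applying $\Gamma$ and cancelling $Y$ gives
\[
  \Gamma G_{t+1}\cong(N\otimes B)\oplus(V\otimes J[-t]).
\]
This is a sum of shifts of $J$, and conditions (b) and (c) hold for $t+1$.

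With $\overline J:=J/(N\otimes I_x)$ there is a triangle
\[
  N\otimes G\to G_{t+1}\to V\otimes\overline J[-t].
\]
We have $\O_x\perp\overline J$, so the map $G_t\to G_{t+1}$ is injective on $\Hom(\O_x,-)$.
By \eqref{eq:done}, condition (a) for $t+1$ follows once we show that $\Hom^m(S_i,\overline J)=0$ for $m\leq0$.

Only the summands of $\overline J$ at points $z\neq x$ of $Z\cap\Lambda_i$ contribute to these groups.
For $i=1$ there are no such points.
For $i\geq2$ they have dimension at most $i+2-n$.
So $\Hom^m(S_i,\overline J)\neq0$ forces $m-(i-2)\geq-(i+2-n)$, i.e., $m\geq n-4\geq1$.
\end{proof}

The last inequality is the reason for the bound $n\geq5$.

\subsection{The Injectivity Lemma}

Modulo $\O_L(-1)$, a sheaf of finite length at a point of a line $L$ can be moved along $L$ and contracted to a reduced point.
This is what forces $T$ to be injective.

\begin{lemm}[Injectivity Lemma]\label{lemm:injective}
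Let $L$ be a line through $x$ and let $G\in\D(\PP^n)$ satisfy $\Hom^m(\O_L(-1),G)=0$ for $m=t-1$ and $m=t$.
Then the functor $M\mapsto\Hom^t(M,G)$ is exact on sheaves of finite length supported at $x$.
\end{lemm}
\begin{proof}
Choose coordinates such that $x=(1:0:\cdots:0)$ and $y:=(0:1:0:\cdots:0)\in L$.
Every short exact sequence of such sheaves lives on $W:=\Spec k[u_1,\ldots,u_n]/(u_1,\ldots,u_n)^r$ for some $r$.
Define
\[
  \mu:W\times\PP^1\to\PP^n,\qquad
  \big(u,(\alpha:\beta)\big)\mapsto(\alpha:\alpha u_1+\beta:\alpha u_2:\cdots:\alpha u_n).
\]
This morphism is finite, since its reduction is the embedding of $L$.
Over $(1:0)$ it is the inclusion of $W$, and over $(0:1)$ it is the constant map to $y$.
For a coherent sheaf $M$ on $W$, restriction to these two fibers gives epimorphisms
\[
  M\longleftarrow\mu_*(M\boxtimes\O_{\PP^1})\longrightarrow H^0(M)\otimes_k\O_y,
\]
which are natural in $M$.
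Both kernels are isomorphic to $\mu_*(M\boxtimes\O_{\PP^1}(-1))$, which has a finite filtration with factors $\O_L(-1)$.
Hence both maps induce isomorphisms on $\Hom^t(-,G)$, and
\[
  \Hom^t(M,G)\cong\Hom_k\big(H^0(M),\Hom^t(\O_y,G)\big)
\]
naturally in $M$.
The right hand side is exact in $M$.
\end{proof}

\begin{coro}\label{coro:injective}
If $G$ is $t$-adapted and $\Hom^t(S_1,G)=0$, then $T=\HH^t(\Gamma G)$ is a direct sum of copies of $I_x$.
\end{coro}
\begin{proof}
For $M$ of finite length at $x$ we have $\Hom^t(M,G)=\Hom(M,T)$ by \eqref{eq:split}.
This is exact in $M$ by Lemma~\ref{lemm:injective}, applied to $L=\Lambda_1$.

Let $\mathfrak m$ be the maximal ideal of the local ring at $x$ and let $I$ be the injective hull of $T$.
It is a direct sum of copies of $I_x$ and has the same socle as $T$.
If $T\neq I$, choose $e\in I\setminus T$ with $\mathfrak m e\subset T$.
The inclusion $\mathfrak m e\to T$ extends to a map $\varphi$ from the module generated by $e$ to $T$.
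Then $e-\varphi(e)$ lies in the socle, so $e\in T$, a contradiction.
\end{proof}

\section{Undecidability for coherent sheaves}\label{sec:undecidable}

There exists a finitely presented group of cohomological dimension $2$, hence torsion-free, whose word problem is undecidable \cite{CM}.
We fix such a group $\Pi$.

From any finite presentation one can compute a simplicial complex $K$ as in Section~\ref{sec:planes} with the presented fundamental group.
Take a wedge of cycles of length three, one for each generator, and attach a sufficiently finely triangulated disc along each relator.
A word in the generators then determines a closed edge path.

\subsection{Projective spaces}

\begin{prop}\label{prop:membership}
Theorem~\ref{thm:membership} holds for $X=\PP^n$ with $n\geq4$.
\end{prop}
\begin{proof}
Let $K$ be the complex of $\Pi$, based at the wedge point, and let $E:=E_K$.
Put $A:=\left(\begin{smallmatrix}0&-1\\1&1\end{smallmatrix}\right)$.
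For a nonempty word $w$ we can compute the loop sheaf $F_{w,A}$.
We claim that
\[
  F_{w,A}\in\thick{E}\iff w=1\text{ in }\Pi .
\]

If $w=1$, then $F_{w,A}$ vanishes in $\QQ_K$ by Lemma~\ref{lemm:loop}, since $\det(A-1)=1$.

If $w\neq1$, then $w$ has infinite order and $N:=k\Pi$ is a free module over the Laurent polynomial ring $k[w^{\pm1}]$.
The determinant $\det(wA-1)=w^2-w+1$ is not a unit of this ring.
So $A\otimes w-1$ does not act bijectively on $N^2$.
By Proposition~\ref{prop:detect} the complex $J_N$ is orthogonal to $E$ but not to $F_{w,A}$.
\end{proof}

\begin{prop}\label{prop:generation}
Theorem~\ref{thm:generation} holds for $X=\PP^n$ with $n\geq5$.
\end{prop}
\begin{proof}
For a word $w$ in the generators of $\Pi$ consider the finitely presented group
\[
  \Pi_w:=\big\langle\,\Pi,\ a,\ b\ \big|\ a\text{ is central},\ bwb^{-1}=wa\,\big\rangle .
\]
If $w=1$ in $\Pi$, then $a=1$.
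Otherwise $w$ and $a$ generate a subgroup $\Z^2$ of $\Pi\times a^{\Z}$, and $\Pi_w$ is the HNN extension along its automorphism $w\mapsto wa$, $a\mapsto a$.
In that case $a$ has infinite order in $\Pi_w$.

Let $K$ be the complex of $\Pi_w$ with one additional edge ending in a leaf $x$.
Let $\Delta\subset Z$ be the triangle of lines belonging to the generator $a$.
Choose a transversal flag and put
\[
  E_w:=E_K\oplus\O_\Delta\oplus S .
\]
This sheaf is computable from $w$.
We claim that it generates if and only if $w=1$ in $\Pi$.

Apply Lemma~\ref{lemm:loop} at the wedge point, and move to $x$ along the additional edge.
This shows that $\O_\Delta[1]$ is isomorphic in $\QQ_K$ to the cone of $\rho(a)-1:\O_x\to\O_x$.

If $w=1$, this cone is $\O_x\oplus\O_x[1]$.
Hence $\O_x\in\thick{E_w}$, and $E_w$ generates by Lemma~\ref{lemm:flag}.

If $w\neq1$, put $N:=k(a)\otimes_{k[a^{\pm1}]}k\Pi_w$.
This module is nonzero because $k\Pi_w$ is free over $k[a^{\pm1}]$.
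Since $a$ is central, $a-1$ acts bijectively on $N$.
So $E_K\oplus\O_\Delta\perp J_N$ by Proposition~\ref{prop:detect}, and $E_w$ does not generate by Theorem~\ref{thm:extension}.
\end{proof}

\begin{rmrk}
Complexes of infinite rank cannot be avoided in Theorem~\ref{thm:extension}.
Run the above construction with a finitely presented torsion-free group which is not residually finite, such as the Baumslag--Solitar group $BS(2,3)$, and with an element $w\neq1$ which dies in every finite quotient.
Finitely generated linear groups are residually finite by Malcev's theorem.
So $w$, and hence $a$, acts trivially in every finite dimensional representation of $\Pi_w$.
If $G\in\Db(\PP^n)$ satisfies $E_w\perp G$, then $a-1$ acts bijectively on the finite dimensional space $\Hom^\bullet(\O_x,G)$.
This space is therefore zero, and $G=0$ by Lemma~\ref{lemm:flag}.
Thus $E_w$ does not generate, although no nonzero object of $\Db(\PP^n)$ is orthogonal to it.
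\end{rmrk}

\subsection{Smooth projective varieties}

Let $X$ be a smooth projective variety of dimension $n\geq1$.
By Serre duality and Serre vanishing there is a very ample line bundle $L$ with
\begin{equation}\label{eq:vanishing}
  H^q(X,L^{-r})=0\qquad\text{for all }q<n\text{ and }r\geq1 .
\end{equation}
Since $k$ is infinite, $L$ has $n+1$ sections without a common zero.
They define a finite flat morphism $f:X\to\PP^n$ with $f^*\O(1)=L$.

\begin{lemm}\label{lemm:ulrich}
There are a complex $\mathcal U\in\D(X)$ and a nonzero graded vector space $V$ with $Rf_*\mathcal U\cong V\otimes\O_{\PP^n}$.
\end{lemm}
\begin{proof}
For $1\leq i\leq n$ put $L_i:=L^i[-i]$.
Then $\Hom^m(L_l,L_i)=H^{m+l-i}(X,L^{i-l})$.
For $m\leq0$ this vanishes if $l<i$, because the degree is negative, and if $l>i$, by \eqref{eq:vanishing}.
As $H^0(X,\O_X)=k$, the identities of the $L_i$ form a system of cells.
Moreover, $\Hom^m(L_l,\O_X)=H^{m+l}(X,L^{-l})=0$ for $m<0$.

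Start with $\O_X$ and, for $t=0,1,2,\ldots$ in turn, attach cells of every type infinitely often in degree $t$, passing to homotopy colimits.
By Lemma~\ref{lemm:attach} the result $\mathcal U$ satisfies $L^i\perp\mathcal U$ for $1\leq i\leq n$.
Every cell $L_i[-t]$ lives in a positive degree, so each attachment is injective on $\HH^0$.
Hence $\mathcal U\neq0$.

Since $f$ is affine, $Rf_*\mathcal U$ is nonzero.
By adjunction it is orthogonal to $\O(1),\ldots,\O(n)$, and so is $\O$.
Let $V:=\Hom^\bullet(\O,Rf_*\mathcal U)$.
The cone of the evaluation map $V\otimes\O\to Rf_*\mathcal U$ is then orthogonal to the generator $\O\oplus\cdots\oplus\O(n)$, and hence is zero.
\end{proof}

\begin{prop}\label{prop:pullback}
Let $E,F\in\Db(\PP^n)$.
\begin{enumerate}
\item $F\in\thick{E}$ if and only if $f^*F\in\thick{f^*E}$.
\item $E$ generates $\Db(\PP^n)$ if and only if $f^*E$ generates $\Db(X)$.
\end{enumerate}
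\end{prop}
\begin{proof}
(a) One implication holds because $f^*$ is an exact functor.
For the other, suppose $F\notin\thick{E}$.
By Theorem~\ref{thm:neeman} some $G\in\D(\PP^n)$ is orthogonal to $E$ but not to $F$.
For every $H\in\Db(\PP^n)$, adjunction, the projection formula, and compactness give
\[
  \Hom^\bullet(f^*H,\mathcal U\otimes^L f^*G)=\Hom^\bullet(H,V\otimes G)=V\otimes\Hom^\bullet(H,G).
\]
So $\mathcal U\otimes^L f^*G$ is orthogonal to $f^*E$ but not to $f^*F$.

(b) If $f^*E$ generates, then so does $E$, by (a).
Conversely, let $E$ generate and let $f^*E\perp G$.
Then $E\perp Rf_*G$, so $Rf_*G=0$ and $G=0$.
Thus $f^*E$ generates by Theorem~\ref{thm:neeman}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:generation} and~\ref{thm:membership}]
Fix $f$ as above.
As $f$ is flat, the pullback of a coherent sheaf is a coherent sheaf, and it is computed by substituting the sections defining $f$ into a presentation matrix.
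By Proposition~\ref{prop:pullback} an algorithm for generation on $X$ would give one on $\PP^n$.
Likewise, an algorithm for membership in $\thick{f^*E}$ would give one for $\thick{E}$.
This contradicts Propositions~\ref{prop:generation} and~\ref{prop:membership}, respectively.
\end{proof}

\appendix

\section{Orthogonality and attaching cells}\label{sec:cells}

Let $X$ be a smooth projective variety.
The category $\D(X)$ is compactly generated, and its compact objects are those of $\Db(X)$ \cite{Nee96}.
For a compact object $E$, the functors $\Hom^m(E,-)$ turn the homotopy colimit of a sequence into the ordinary colimit.
The same holds for the cohomology sheaves $\HH^m$.
We use Neeman's localization theorem in the following form.

\begin{theorem}[{\cite{Nee92}, \cite[Theorem~2.1]{Nee96}}]\label{thm:neeman}
Let $E,F\in\Db(X)$.
Then $F\in\thick{E}$ if and only if every $G\in\D(X)$ with $E\perp G$ satisfies $F\perp G$.
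\end{theorem}

For a closed subset $Z\subset X$ with complement $j:U\to X$, local cohomology fits into a natural triangle
\[
  \Gamma G\to G\to Rj_*j^*G .
\]
The functor $\Gamma$ commutes with direct sums, hence with homotopy colimits, and $\Gamma Rj_*=0$.
If $M$ is supported on $Z$, then $\Hom^m(M,G)=\Hom^m(M,\Gamma G)$.
If $G$ is a line bundle on a smooth closed subvariety $\Lambda$, then the stalk of $\HH^m(\Gamma G)$ at a point vanishes whenever $m$ is smaller than the codimension of $Z\cap\Lambda$ in $\Lambda$ at that point.

\begin{defn}\label{defn:cells}
A \textbf{system of cells} is a finite family of maps $c_i:S_i\to C_i$ in $\D(X)$ with all $S_i$ compact, such that $\Hom^m(S_l,C_i)=0$ for all $m\leq0$, with the exception that $\Hom(S_i,C_i)$ is one-dimensional and spanned by $c_i$.
\end{defn}

\begin{lemm}\label{lemm:attach}
Let $G\in\D(X)$ satisfy $\Hom^m(S_l,G)=0$ for all $l$ and all $m<t$.
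Fix $i$, and assume that every map $S_i[-t]\to G$ extends along $c_i[-t]$.
Extend the members of a basis of $\Hom^t(S_i,G)$, and let $G'$ be the cone of the resulting map $C:=\bigoplus C_i[-t]\to G$.
Then $\Hom^m(S_l,G')=0$ for all $l$ and all $m<t$, and the map $\Hom^t(S_i,G)\to\Hom^t(S_i,G')$ is zero.
\end{lemm}

We say that $G'$ arises from $G$ by \textbf{attaching cells of type $i$ in degree $t$}.

\begin{proof}
By compactness, $\Hom^m(S_l,C)=0$ for $m<t$, and also for $m=t$ if $l\neq i$.
The map $\Hom^t(S_i,C)\to\Hom^t(S_i,G)$ is bijective by construction.
Both claims now follow from the long exact sequence of the triangle $C\to G\to G'$.
\end{proof}

\end{document}
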